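\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\E{\mathbb{E}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\erfc{\operatorname{erfc}}

\begin{document}

\title[Berry's transition at all levels]{Berry's transition at all levels simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponentially small terms born in a higher-order Stokes phenomenon are carried by hyperterminants. G.~Nemes approximated the hyperterminant with $m$ equal singulants by a polynomial in complementary error functions, and general singulants have since been treated for $m=2$. In these results the level $m$ is fixed. We prove approximations whose error bounds are independent of the level. For collinear singulants, whose sizes need not be comparable, a normalised hyperterminant at optimal truncation agrees, up to an explicit factor, with the probability that a Gaussian random walk with complex drift stays positive. The \emph{relative} error is $\O(|z|^{-1/2})$, uniformly in $m$, and this order is attained for every $m$. For arbitrary singulants and arbitrary large real orders, we obtain a Gaussian approximation with an absolute constant in its error bound. We also establish the smoothing of all the infinitely many subdominant exponentials of the gamma function at once, and confirm two conjectures of Nemes, on maximal sectors of validity and on mixed singulants.
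\end{abstract}
\maketitle

\section{Introduction}

An asymptotic expansion may gain or lose exponentially small terms when its variable crosses a Stokes line. According to the final main rule of R.~B.~Dingle \cite{Dingle}, a new term carries one half of its eventual multiplier on the line itself. M.~V.~Berry \cite{Berry1989} explained the rule by showing that, after optimal truncation, the multiplier varies like an error function. A rigorous form of this law follows from F.~W.~J.~Olver's uniform approximation of Dingle's terminant \cite{Olver}. Still smaller exponentials come to light when the remainder is re-expanded repeatedly. This is the hyperasymptotic scheme of Berry and C.~J.~Howls \cite{BerryHowls}, and its $m$th level is expressed in terms of $m$-fold integrals called hyperterminants \cite{OD}. When several of their parameters, the singulants, have the same phase, a higher-order Stokes phenomenon takes place \cite{HLO}.

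G.~Nemes \cite[Theorem 5.1]{Nemes} proved that this phenomenon is smooth if all the singulants are equal to some $\sigma$. For each fixed $m$, the normalised hyperterminant is a polynomial in complementary error functions, with an absolute error $\O(|\sigma z|^{-1/2})$ near the Stokes line. He conjectured that his sectors of validity are maximal and that hyperterminants with mixed singulants are no larger than his error terms, and he raised the problem of collinear singulants of different sizes. Howls, J.~R.~King, Nemes and A.~B.~Olde Daalhuis \cite{HKNO} then treated $m=2$ with general singulants of comparable size. They found a Gaussian convolution of an error function, and suggested that it begins a hierarchy of such functions. The corresponding smoothing in the late terms was studied in \cite{SCT}, and the changes of Stokes constants among four or more exponentials in \cite{SCL}.

A theorem for fixed $m$ gives no control, at a given $z$, over the high levels. Yet in the expansion of the gamma function all the exponentials $\e^{2\pi\im mz}$, $m\ge1$, appear on the same line \cite{Berry1991,Nemes}. In the discontinuous treatment, their multipliers on that line are
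\begin{equation}\label{beta}
\beta_m=\frac{1}{m!}\Big(\frac12\Big)_m\sim\frac1{\sqrt{\pi m}} .
\end{equation}
To describe all of them, one needs an error bound which is independent of $m$ and, since $\beta_m\to0$, relative rather than absolute.

In this paper, we prove such a bound for collinear singulants of any relative sizes. It involves only the first and the last singulant. We then drop every relation between the singulants, the orders and the variable, and prove an absolute error bound which is still independent of the level. Both proofs use the Fourier transform to turn a hyperterminant into a perturbed random walk which is killed on a half-line. Estimating the $m$ perturbations separately would lose a factor growing with $m$. We show instead that their sum is controlled by the amount of killing.

Sign probabilities of random walks already occur in resurgence theory, as the weights of the averages of J.~\'Ecalle and F.~Menous \cite{EM}. Our first proof borrows the renewal decomposition used for wetting models \cite{CGZ}. The second is a discrete relative of the Miyadera--Voigt perturbation argument \cite{Voigt}, and its conclusion resembles S.~V.~Nagaev's estimate for boundary crossing probabilities \cite{Nagaev}.

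We fix the notation in Section \ref{sec2}. Section \ref{sec3} contains the relative approximations and shows that they are sharp. The gamma function is treated in Section \ref{sec4}, and arbitrary singulants in Section \ref{sec5}. Some closing comments are made in Section \ref{sec6}.

\section{Hyperterminants and Gaussian random walks}\label{sec2}

Let $N_1,\ldots,N_m>1$ be real numbers, the orders, and let the singulants $\sigma_1,\ldots,\sigma_m$ lie on the Riemann surface $\widehat{\mathbb C}$ of the logarithm, with
\begin{equation}\label{sheets}
0\le\arg\sigma_{k+1}-\arg\sigma_k<2\pi .
\end{equation}
We put $F_0=1$ and
\begin{equation}\label{defF}
F_k(z)=\int_0^{[\pi-\arg\sigma_k]}\frac{\e^{\sigma_kt}t^{N_k-1}}{z-t}F_{k-1}(t)\d t,\qquad|\arg(\sigma_kz)|<\pi,
\end{equation}
where $[\alpha]$ stands for $\infty\e^{\im\alpha}$, and we continue $F_k$ analytically to $\widehat{\mathbb C}$. In the notation of \cite{Nemes},
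\[
F_m(z)=F^{(m)}\!\left(z;\begin{matrix}N_m,&\ldots,&N_1\\ \sigma_m,&\ldots,&\sigma_1\end{matrix}\right),
\]
so \emph{we number the parameters from the innermost integral outwards}. As there, the case of equal phases is the limit in which the differences in \eqref{sheets} decrease to $0$. Condition \eqref{sheets} is only a choice of sheets, since increasing $\arg\sigma_k$ by $2\pi$ multiplies the multiple integral by $\e^{-2\pi\im N_k}$.

The normalised hyperterminants are
\[
T_k(z)=\frac{F_k(z)}{g_1(z)\cdots g_k(z)},\qquad g_j(z)=2\pi\im\,\e^{\sigma_jz}z^{N_j-1}.
\]
The connection formula $F_k(z)=F_k(z\e^{-2\pi\im})+g_k(z)F_{k-1}(z)$ of \cite[Eq.~(2.6)]{OD} becomes
\begin{equation}\label{conn}
T_k(z)-T_{k-1}(z)=\e^{-2\pi\im(N_1+\ldots+N_k)}\,T_k(z\e^{-2\pi\im}).
\end{equation}
We write $\psi(u)=\e^u-1-u$. With $\theta=\varphi-\pi$, Olver's variable $c(\varphi)$ is the analytic solution of $\frac12c^2(\varphi)=-\psi(\im\theta)$ with $c(\varphi)\sim-\theta$ as $\theta\to0$. Thus $\frac12\Re(c^2(\varphi))=1+\cos\varphi$. Integrals without limits are over $\mathbb R$, and $\widehat f(\xi)=\int\e^{-\im\xi y}f(y)\d y$.

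Given positive numbers $a_1,\ldots,a_m$, let $X_k=a_1+\ldots+a_k$, and let $S_k$ be the random walk with $S_0=0$ whose independent steps have the densities $\phi_{a_k}$, where $\phi_a(y)=(2\pi a)^{-1/2}\e^{-y^2/(2a)}$. For $0\le j<k$ and real $x=y_j$, $y=y_k$, define
\begin{equation}\label{defp}
p_{j,k}(x,y)=\int_{(0,\infty)^{k-j-1}}\prod_{l=j+1}^k\phi_{a_l}(y_l-y_{l-1})\d y_{j+1}\cdots\d y_{k-1},\qquad q_{j,k}=p_{j,k}(0,0).
\end{equation}
Only the intermediate positions are required to be positive. Our approximants are the entire functions $G_0=1$ and
\begin{equation}\label{defG}
G_k(c)=\e^{-X_kc^2/2}\int_0^\infty\e^{-cy}p_{0,k}(0,y)\d y .
\end{equation}
Integrating over the whole line instead would give $G_{k-1}(c)$. Hence
\begin{equation}\label{diffG}
G_{k-1}(c)-G_k(c)=\e^{-X_kc^2/2}\int_{-\infty}^0\e^{-cy}p_{0,k}(0,y)\d y .
\end{equation}
For real $c$, $G_m(c)$ is the probability that $S_k>cX_k$ for $k=1,\ldots,m$.

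The setting of \cite{Nemes}, which we call the \emph{equally spaced case}, is
\begin{equation}\label{equal}
\sigma_k=\sigma,\quad a_k=a=|\sigma z|,\quad N_1=N-n,\quad N_2=\ldots=N_m=N=a+\rho,
\end{equation}
with $\rho$ bounded and $n$ a fixed non-negative integer. E.~Sparre Andersen's identity \cite[\S XII.7]{Feller} states that $\sum_{m\ge0}\mathbb P(S_1,\ldots,S_m>0)t^m=\exp\sum_{j\ge1}\mathbb P(S_j>0)t^j/j$ for any walk with identically distributed steps. Applying it for real $c$ and continuing analytically, we find
\begin{equation}\label{bell}
G_m(c)=\sum_{k_1+2k_2+\ldots+mk_m=m}\ \prod_{j=1}^m\frac{1}{(2j)^{k_j}k_j!}\erfc^{k_j}\Big(c\sqrt{\tfrac j2a}\Big).
\end{equation}
This is the polynomial of Nemes. With $\Delta_m=T_m(z)-G_m(c(\varphi))$ and $\varphi=\arg(\sigma z)$, his theorem says that, for fixed $m$,
\begin{equation}\label{nemes}
\Delta_m=\begin{cases}\O\big(a^{-1/2}\e^{-ma(1+\cos\varphi)}\big)&\text{if }\;-\pi+\delta\le\varphi\le\pi,\\ \O\big(a^{-1/2}\e^{-a(1+\cos\varphi)}\big)&\text{if }\;\pi\le\varphi\le3\pi-\delta.\end{cases}
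\end{equation}
By \eqref{conn}, his companion formula for the ray $\varphi=-\pi$ amounts to the same bounds for $\Delta_m-\Delta_{m-1}$, with the two sectors interchanged.

\section{Uniform asymptotic approximations for collinear singulants}\label{sec3}

A hyperasymptotic expansion with truncation indices $M_1<\ldots<M_m$ produces orders such as $N_1=M_1-n$ and $N_k=M_k-M_{k-1}+1$, and the optimal value of $M_k$ is about $|\sigma_1z|+\ldots+|\sigma_kz|$. The condition on $\rho_k$ below therefore says that each index is within a bounded distance of its optimal value.

\begin{theorem}\label{main}
Let $R\ge0$ and $0<\delta<\pi$. There is a number $a_*$, depending only on $R$ and $\delta$, with the following property. Let $m\ge1$, let $\sigma_1,\ldots,\sigma_m$ have a common phase, and put $\varphi=\arg(\sigma_1z)$, $c=c(\varphi)$,
\[
a_k=|\sigma_kz|,\qquad\rho_k=\sum_{j=1}^k(N_j-1-a_j),\qquad\Omega=\frac{\im c\,\e^{-\im\rho_m(\varphi-\pi)}}{1+\e^{\im\varphi}},
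\]
with $\Omega=1$ at $\varphi=\pi$. Suppose that $a_k\ge a_*$ and $|\rho_k|\le R$ for every $k$. If $-\pi+\delta\le\varphi\le\pi$, then
\begin{equation}\label{m1}
T_m(z)=\Omega\,G_m(c)\Big(1+\O\big(a_1^{-1/2}+a_m^{-1/2}\big)\Big).
\end{equation}
If $\pi\le\varphi\le3\pi-\delta$, then
\begin{align}
T_m(z)&=G_m(c)\Big(1+\O\big(a_1^{-1/2}\e^{-a_1(1+\cos\varphi)}\big)\Big),\label{m2}\\
T_m(z)-T_{m-1}(z)&=\Omega\,\big(G_m(c)-G_{m-1}(c)\big)\Big(1+\O\big(a_1^{-1/2}+a_m^{-1/2}\big)\Big).\label{m3}
\end{align}
The implied constants depend only on $R$ and $\delta$. In particular, they are independent of $m$ and of the ratios of the singulants.
\end{theorem}

\begin{remark}
The theorem contains both formulae of Nemes. In the case \eqref{equal}, $\rho_k=k(\rho-1)-n$ is bounded for fixed $m$. Moreover, $\Omega-1=\O(|\Re c|)$, and the integrals in \eqref{defG} for $\varphi\le\pi$ and in \eqref{diffG} for $\varphi\ge\pi$ are at most $\min(1,a^{-1/2}/|\Re c|)$ in modulus. Finally, summing \eqref{diffG} gives $|G_m(c)|\le2$ for $\varphi\ge\pi$.
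\end{remark}

The next proposition shows that the order of the error cannot be improved at any level, that it would not suffice to bound each $N_k-a_k$ separately, and that the sectors in \cite[Theorem 5.1]{Nemes} are maximal, as conjectured there.

\begin{proposition}\label{sharp}
Consider the equally spaced case \eqref{equal}.
\begin{enumerate}
\item[(i)] If $\rho=1$, $n=0$ and $\varphi=\pi$, then as $a\to\infty$, uniformly in $m\ge1$,
\[
\frac{T_m(z)}{\beta_m}=1+\frac{\im s_m}{3\sqrt{2\pi a}}\big(1+\O(a^{-1/2})\big),\qquad s_m=\sum_{j=1}^m\frac{\beta_{m-j}}{j^{3/2}\beta_m}\ge1 .
\]
\item[(ii)] If $\rho\ne1$, $n=0$ and $\varphi=\pi$, then for each fixed $z$ the sequence $(T_m(z))_{m\ge1}$ is unbounded.
\item[(iii)] If $m\ge1$ is fixed and $\varphi=-\pi$ or $3\pi$, then $\Delta_m$ and $\Delta_m-\Delta_{m-1}$ stay bounded away from zero as $a\to\infty$.
\end{enumerate}
\end{proposition}

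The proofs rest on four lemmata. In this section, $C$ denotes a positive constant depending at most on $R$ and $\delta$, and $\kappa_k=\sqrt{\pi/(2a_k)}$.

\begin{lemma}\label{onestep}
Let $h$ be bounded and positive on $(0,\infty)$, with $h(v)/v$ non-increasing. Let $H(w)=\int_0^\infty\phi_a(v-w)h(v)\d v$ and $\kappa=\sqrt{\pi/(2a)}$. Then $H'(w)/H(w)\le\min(1/w,\kappa)$ for $w\ge0$. Consequently, for $w>0$, $H(w)/w$ is non-increasing and $H(w)\le(1+\e\kappa w)H(0)$.
\end{lemma}

\begin{proof}
The quotient $H'(w)/H(w)$ is the mean of $(v-w)/a$ for the probability density proportional to $\phi_a(v-w)h(v)$ on $v>0$. By Chebyshev's integral inequality, multiplying a density by a non-increasing function cannot increase this mean. So it suffices to consider $h(v)=v$. In that case $H(w)/H'(w)=\E(V\mid V>0)$, where $V$ is normal with mean $w$ and variance $a$. This conditional mean is at least $w$, increases with $w$, and equals $1/\kappa$ at $w=0$. The last assertions follow on integrating the bound.
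\end{proof}

\begin{lemma}\label{walk}
For all real $x$ and $y$,
\begin{gather}
p_{j,k}(x,y)\le(1+\e\kappa_{j+1}|x|)(1+\e\kappa_k|y|)\,q_{j,k},\label{w1}\\
p_{0,k}(0,y)\ge\e^{-\kappa_k|y|-y^2/(2a_k)}q_{0,k},\qquad|p_{0,k}(0,y)-q_{0,k}|\le\e\kappa_k|y|\,q_{0,k}.\label{w2}
\end{gather}
The functions $p_{0,k}(0,\pm y)/y$ are non-increasing for $y>0$, and
\begin{equation}\label{w3}
\sum_{0<j<k}q_{0,j}\,p_{j,k}(0,y)\le(\kappa_1+\kappa_k)\,p_{0,k}(0,y),\qquad y\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $p_{j,k}(x,y)=\phi_{X_k-X_j}(y-x)\Pi_{j,k}(x,y)$. Then $\Pi_{j,k}$ is the probability that the Gaussian bridge from $x$ to $y$ is positive at the intermediate times, so it is non-decreasing in $x$ and $y$. We have $\Pi_{k-1,k}=1$ and, for $j<k-1$,
\[
\Pi_{j,k}(x,y)=\int_0^\infty\phi_{\alpha a_{j+1}}\big(v-\alpha x-(1-\alpha)y\big)\Pi_{j+1,k}(v,y)\d v,\qquad\alpha=\frac{X_k-X_{j+1}}{X_k-X_j}.
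\]
Lemma \ref{onestep} and downward induction on $j$ give the first of the inequalities
\begin{equation}\label{logder}
\partial_x\log\Pi_{j,k}\le\min(1/x,\kappa_{j+1}),\qquad\partial_y\log\Pi_{j,k}\le\min(1/y,\kappa_k),\qquad x,y\ge0,
\end{equation}
and time reversal gives the second. These imply \eqref{w1} and the monotonicity of $p_{0,k}(0,y)/y$. By \eqref{defp}, $p_{0,k}(0,-y)$ itself decreases for $y>0$.

Again by \eqref{defp}, $\e^{y^2/(2a_k)}p_{0,k}(0,y)$ is the Laplace transform of a positive measure, and so it is log-convex. Its logarithmic derivative at $0$ lies in $[0,\kappa_k]$. This proves the first inequality in \eqref{w2}, and the second follows from it and \eqref{w1}.

Finally, adding $h$ to both $x$ and $y$ in \eqref{defp} has the same effect as lowering all the limits of integration to $-h$. Therefore
\[
(\partial_x+\partial_y)p_{0,k}(x,y)=\sum_{0<j<k}p_{0,j}(x,0)p_{j,k}(0,y).
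\]
Since $\partial_x+\partial_y$ annihilates $\phi_{X_k}(y-x)$, \eqref{w3} follows from \eqref{logder}.
\end{proof}

\begin{lemma}\label{nocancel}
Let $P\ge0$ be integrable on $(0,\infty)$, with $P(y)/y$ non-increasing, and let $L(\zeta)=\int_0^\infty\e^{-\zeta y}P(y)\d y$. Then $L(\Re\zeta)\le C|L(\zeta)|$ for $|\arg\zeta|\le\frac\pi4$.
\end{lemma}

\begin{proof}
There is a positive measure $\lambda$ with $P(y)=y\lambda((y,\infty))$ almost everywhere. Hence $L(\zeta)=\int_0^\infty r^2I(\zeta r)\d\lambda(r)$, where $I(w)=\int_0^1t\e^{-wt}\d t$. It is enough to show that $|w|I(\Re w)\le C\Re(wI(w))$ for $|\arg w|\le\frac\pi4$, since this gives $|\zeta|L(\Re\zeta)\le C\Re(\zeta L(\zeta))$. The inequality holds near $0$, where $I(w)\to\frac12$, and near $\infty$, where $I(w)\sim w^{-2}$. By compactness, it remains to check that
\[
wI(w)=\int_0^1(\e^{-wt}-\e^{-w})\d t=\frac{1-(1+w)\e^{-w}}{w}
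\]
has positive real part for $w\ne0$. If $|\Im w|\le\frac\pi2$, this holds because $\Re(\e^{-wt})$ is strictly decreasing on $[0,1]$. Otherwise $\Re w>\frac\pi2$, and $|(1+w)\e^{-w}|\le(1+\pi/\sqrt2)\e^{-\pi/2}<\cos\frac\pi4$.
\end{proof}

The last lemma concerns the change of variable used for the incomplete gamma function by N.~M.~Temme \cite{Temme} and Olver \cite{Olver}.

\begin{lemma}\label{kernel}
The solution of $\frac12\eta^2(u)=\psi(u)$ with $\eta'(0)=1$ is analytic for $|\Im u|<2\pi$, and $\Im\eta(u)$ has the sign of $\Im u$. Let $v=v(\xi)$ be the inverse of $\eta$ on $\mathbb R$, let $A=R+1$, and put
\[
K_\rho(u,\xi)=\frac{\e^{\rho(v-u)}v'(\xi)}{\e^{u-v}-1}-\frac1{\eta(u)-\xi}.
\]
For $|\rho|\le R$ and $|\theta|\le2\pi-\delta$, the functions $\e^{-A(\xi_0^2+\xi^2)/2}K_\rho(v(\xi_0),\xi)$ form a bounded set in the Schwartz space of $\mathbb R^2$. The functions $\e^{-A\xi^2/2}K_\rho(\im\theta,\xi)$ and their first $\theta$-derivatives form a bounded set in that of $\mathbb R$.
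\end{lemma}

\begin{proof}
If $\psi(s+\im\theta)$ is real and $0<|\theta|<2\pi$, then $|\theta|<\pi$ and $\e^s=\theta/\sin\theta>1$, whence $\psi(s+\im\theta)=\theta\cot\theta-1-s<0$. So $\psi$ omits $[0,\infty)$ off the real axis, which proves the first sentence. It follows that the denominators in $K_\rho$ vanish only at $u=v$, and there the two poles cancel.

From $\psi(v)\ge|v|-1$ we have $|v|\le1+\frac12\xi^2$. The equation $v'=\xi/(\e^v-1)=\xi/(v+\frac12\xi^2)$ then shows that $1/v'$ and all the derivatives of $v$ have at most polynomial growth. With $w=v(\xi_0)-v(\xi)$,
\[
K_\rho(v(\xi_0),\xi)=v'(\xi)\Big(\frac{\e^{-\rho w}}{\e^w-1}-\frac1w\Big)-\partial_\xi\log\int_0^1v'(\xi+t(\xi_0-\xi))\d t .
\]
The expression in large parentheses and its derivatives are $\O(\e^{R|w|})$. Hence each derivative of the left-hand side is bounded by a polynomial times $\e^{R(\xi_0^2+\xi^2)/2}$. For $u=\im\theta$, the corresponding bounds follow from compactness when $\xi$ is bounded, and hold for the two terms of $K_\rho$ separately when $|\xi|$ is large.
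\end{proof}

Since $\eta(\im\theta)=-\im c$ and $\Re(c^2)\ge0$, we note that $|\arg c|\le\frac\pi4$ for $\theta<0$ and $|\arg(-c)|\le\frac\pi4$ for $\theta>0$.

\begin{proof}[Proof of Theorem \ref{main}]
We take $a_*\ge4A$ and write $\epsilon=a_1^{-1/2}+a_m^{-1/2}$.

\emph{Step 1: a renewal representation.} Let $\Psi_k(u)=\e^{-X_k\psi(u)}T_k(t)$, where $t=|z|\e^{u+\im(\pi-\arg\sigma_1)}$, so that $t=z$ corresponds to $u=\im\theta$. The product $g_1(t)\cdots g_k(t)$ is a constant multiple of $\e^{-X_k\psi(u)+\rho_ku}$. Thus $\Psi_0=1$, and \eqref{defF} becomes
\begin{equation}\label{rec}
\Psi_k(u)=\frac1{2\pi\im}\int\frac{\e^{\rho_k(v-u)}}{\e^{u-v}-1}\e^{-a_k\psi(v)}\Psi_{k-1}(v)\d v,\qquad-2\pi<\Im u<0 .
\end{equation}
By \eqref{conn}, the right-hand side equals $\Psi_k(u)-\e^{-a_k\psi(u)}\Psi_{k-1}(u)$ when $0<\Im u<2\pi$. Define $f_k$, $\omega_k$ and $\nu_k$ by
\begin{gather*}
\widehat f_k(\xi)=\e^{-a_k\xi^2/2}\Psi_{k-1}(v(\xi)),\qquad\omega_k(u)=\frac1{2\pi\im}\int K_{\rho_k}(u,\xi)\widehat f_k(\xi)\d\xi,\\
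\widehat\nu_k(\xi)=\e^{-A\xi^2/2}\omega_k(v(\xi)).
\end{gather*}
We have $f_1=\phi_{a_1}$. Suppose that $f_k$ is the convolution of $\phi_A$ with an integrable function. Then $\nu_k$ is a Schwartz function, by Lemma \ref{kernel}. Substituting $v=v(\xi)$ in \eqref{rec}, and using $1/(\im w)=\int_0^\infty\e^{-\im wy}\d y$ for $\Im w<0$, we obtain
\[
\Psi_k(u)=\omega_k(u)+\int_0^\infty\e^{-\im\eta(u)y}f_k(y)\d y,\qquad-2\pi<\Im u\le0 .
\]
For real $u$ this gives $f_{k+1}=\phi_{a_{k+1}}*(1_{(0,\infty)}f_k)+\phi_{a_{k+1}-A}*\nu_k$. Hence our supposition holds for all $k$, and
\begin{equation}\label{renewal}
f_k(y)=p_{0,k}(0,y)+\sum_{0<j<k}\int\nu_j(x)p^\flat_{j,k}(x,y)\d x,
\end{equation}
where $\flat$ means that the first variance $a_{j+1}$ is reduced by $A$. Taking $u=\im\theta$, and arguing in the same way for $\Im u>0$, we find
\begin{align}
T_k(z)&=\e^{-X_kc^2/2}\Big(\omega_k(\im\theta)+\int_0^\infty\e^{-cy}f_k(y)\d y\Big),&&\theta\le0,\label{below}\\
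T_k(z)-T_{k-1}(z)&=\e^{-X_kc^2/2}\Big(\omega_k(\im\theta)-\int_{-\infty}^0\e^{-cy}f_k(y)\d y\Big),&&\theta\ge0.\label{above}
\end{align}

\emph{Step 2: the size of the perturbations.} We claim that, if $a_*$ is large enough,
\begin{equation}\label{apriori}
B_k:=\int(1+|x|)|\nu_k(x)|\d x+\sup_{|\theta|\le2\pi-\delta}\big(|\omega_k(\im\theta)|+|\omega_k'(\im\theta)|\big)\le Cq_{0,k}.
\end{equation}
Write $f_k=\phi_A*f_k^\sharp$, where $f_k^\sharp$ is obtained from \eqref{renewal} by reducing the last variance in each term by $A$. As $\phi_{a'}\le\sqrt{a/a'}\,\phi_a$ for $a'\le a$, each kernel with reduced variances is at most twice the original one. So \eqref{w1} gives
\[
|f_k^\sharp(y)|\le C(1+|y|)\Big(q_{0,k}+\sum_{0<j<k}B_jq_{j,k}\Big).
\]
By Lemma \ref{kernel}, $\nu_k(x)=\int\Xi_k(x,y)f_k^\sharp(y)\d y$ and $\omega_k(\im\theta)=\int\ell_k(\theta,y)f_k^\sharp(y)\d y$, where
\[
\ell_k(\theta,y)=\frac1{2\pi\im}\int K_{\rho_k}(\im\theta,\xi)\e^{-A\xi^2/2-\im\xi y}\d\xi,
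\]
and $\Xi_k$, $\ell_k(\theta,\cdot)$ and $\partial_\theta\ell_k(\theta,\cdot)$ lie in bounded sets of Schwartz functions. Therefore
\begin{equation}\label{Brec}
B_k\le C_0\Big(q_{0,k}+\sum_{0<j<k}B_jq_{j,k}\Big),
\end{equation}
with $C_0$ depending only on $R$ and $\delta$. Choose $a_*$ so that $2C_0\sqrt{2\pi/a_*}\le1$. Then \eqref{w3} with $y=0$ and induction yield $B_k\le2C_0q_{0,k}$.

\emph{Step 3: proof of \eqref{m1} and \eqref{m3}.} Take the upper signs for \eqref{m1} and the lower signs for \eqref{m3}. Put $\zeta=\pm c$, $s=\Re\zeta$, $q=q_{0,m}$ and $P(y)=p_{0,m}(0,\pm y)$, and let $L$ be the Laplace transform of $P$. In view of \eqref{defG}, \eqref{diffG}, \eqref{below} and \eqref{above}, we must show that
\begin{equation}\label{goal}
\pm\omega_m(\im\theta)+\int_0^\infty\e^{-\zeta y}f_m(\pm y)\d y=\Omega L(\zeta)(1+\O(\epsilon)).
\end{equation}
We have $|\Omega|\ge1$, because $|c|^2\ge\Re(c^2)=|1+\e^{\im\varphi}|^2$. By Lemmata \ref{walk} and \ref{nocancel}, it is thus enough to prove \eqref{goal} with the additive error $\O(\epsilon L(s))$. From \eqref{w2},
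\begin{equation}\label{lower}
q\le C(s+\kappa_m)L(s).
\end{equation}

Consider first the integral. Let $H_j(x)=\int_0^\infty\e^{-sy}p_{j,m}(x,\pm y)\d y$. For the upper sign, repeated use of Lemma \ref{onestep}, starting from $h(v)=\e^{-sv}$, gives $H_j(x)\le C(1+x)H_j(0)$ for $x\ge0$, and \eqref{defp} gives $H_j(x)\le H_j(0)$ for $x<0$. Also $\sum_{0<j<m}q_{0,j}H_j(0)\le C\epsilon L(s)$, by \eqref{w3}. For the lower sign,
\[
H_j(x)\le C(1+|x|)\frac{q_{j,m}}{s+\kappa_m}.
\]
If $j<m-1$, this follows from \eqref{w1} and the inequality $p_{j,m}(x,-y)\le\e^{-y^2/(2a_m)}p_{j,m}(x,0)$, $y\ge0$. If $j=m-1$, it follows from $H_j\le\min(1,q_{j,m}/s)$ and $q_{j,m}=\kappa_m/\pi$. Moreover, $\sum_{0<j<m}q_{0,j}q_{j,m}/(s+\kappa_m)\le C\epsilon L(s)$, by \eqref{w3} and \eqref{lower}. For either sign, \eqref{renewal} and \eqref{apriori} now show that
\begin{equation}\label{intpart}
\int_0^\infty\e^{-\zeta y}f_m(\pm y)\d y=L(\zeta)+\O(\epsilon L(s)).
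\end{equation}

Next we turn to $\omega_m$. Let $p^\sharp(y)$ be $p_{0,m}(0,y)$ with $a_m$ reduced by $A$. By \eqref{w2}, $p^\sharp(y)=p^\sharp(0)(1+\O(\kappa_m|y|))$. Since $q=\int\phi_A(y)p^\sharp(y)\d y$ and $p^\sharp(0)\le2q$, it follows that $p^\sharp(y)=q+\O(\epsilon(1+|y|)q)$. The same estimate holds for $f_m^\sharp(y)$, by \eqref{w1}, \eqref{w3} and \eqref{apriori}. Now
\[
\int\ell_m(\theta,y)\d y=-\im K_{\rho_m}(\im\theta,0)=\frac{\Omega-1}{c},
\]
which is bounded (at $c=0$ it is defined by continuity). Hence $\pm\omega_m(\im\theta)=(\Omega-1)q/\zeta+\O(\epsilon q)$, and $q=\O(L(s))$ by \eqref{lower}.

Finally, $q=\zeta L(\zeta)+\O(\kappa_mL(s))$. Indeed, if $s<\kappa_m$, then $q$ and $\zeta L(\zeta)$ are both $\O(\kappa_mL(s))$. If $s\ge\kappa_m$, then \eqref{w2} bounds their difference by $\e\kappa_mq|\zeta|/s^2$, and we apply \eqref{lower}. Thus $\pm\omega_m(\im\theta)=(\Omega-1)L(\zeta)+\O(\epsilon L(s))$. Adding \eqref{intpart}, we obtain \eqref{goal}.

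\emph{Step 4: proof of \eqref{m2}.} Let $0\le\theta\le2\pi-\delta$ and $b=2\sin(\theta/2)$. Then $b^2=\Re(c^2)$ and $b\le-\Re c\le|c|\le Cb$. Start the walk from $x$ at time $j$, and let $\tau>j$ be the first later time at which it is negative. Put
\[
D_j(x;c)=\E\big(1-\e^{-w(c)}1_{\{\tau\le m\}}\big),\qquad w(c)=cS_\tau+\tfrac12c^2(X_\tau-X_j).
\]
Define $D_j^\flat$ by the same formula, with the same numbers $X_k$, but with the variance of the first step reduced by $A$. In particular, $D_m=D_m^\flat=1$. Summing \eqref{diffG} gives $G_m(c)=D_0(0;c)$. Summing \eqref{above}, and using \eqref{renewal} and $\int\nu_j(x)\d x=\omega_j(0)$, we obtain
\begin{equation}\label{exact}
T_m(z)-G_m(c)=\sum_{j=1}^m\e^{-X_jc^2/2}\Big(\omega_j(\im\theta)-\omega_j(0)+\int\nu_j(x)D_j^\flat(x;c)\d x\Big).
\end{equation}
Since $0\le w(-b)\le\Re w(c)\le|w(c)|\le Cw(-b)$, we have
\[
1-\e^{-w(-b)}\le\Re(1-\e^{-w(c)})\le|1-\e^{-w(c)}|\le C(1-\e^{-w(-b)}).
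\]
Therefore $|D_j^\flat(x;c)|\le CD_j(x;-b)$ and $|G_m(c)|\ge D_0(0;-b)$.

Let $U_j(x)$ be the probability that the walk started from $x$ at time $j$ is positive at the times $j+1,\ldots,m$, when its $k$th step is given the mean $ba_k$. This drift multiplies $p_{j,k}(x,y)$ by $\e^{b(y-x)-b^2(X_k-X_j)/2}$, so
\[
D_j(x;-b)=1-\e^{bx}(1-U_j(x))\le U_j(x)+b|x|,\qquad D_j(0;-b)=U_j(0).
\]
The function $U_j$ is non-decreasing. Starting from $U_m=1$, Lemma \ref{onestep} gives $U_j'(x)/U_j(x)\le\min(1/x,\kappa_{j+1})$ for $x\ge0$ and $j<m$. Also $b\le CU_j(0)$, because $U_j(0)\ge\int_{-\infty}^0(1-\e^{by})\phi_{a_{j+1}}(y)\d y$ for $j<m$, and $b\le2$. It follows that $|D_j^\flat(x;c)|\le C(1+|x|)U_j(0)$ and $\theta\le CU_j(0)$. So the expression in large parentheses in \eqref{exact} is $\O(B_jU_j(0))$, and
\begin{equation}\label{Uprime}
|T_m(z)-G_m(c)|\le C\sum_{j=1}^m\e^{-X_jb^2/2}q_{0,j}U_j(0)=CU_0'(0).
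\end{equation}
The equality comes from moving the barrier instead of the starting point, as in the proof of \eqref{w3}.

It remains to compare $U_0'(0)$ with $U_0(0)\le|G_m(c)|$. Let $Y\ge0$ be the greatest distance by which the walk with drift falls below its position at time $1$. It is independent of the first step, so
\[
U_0'(0)=\E\,\phi_{a_1}(Y-ba_1)\le(2\pi a_1)^{-1/2}r\,\E(\e^{bY}),\qquad r=\e^{-a_1b^2/2}.
\]
For the walk with drift, $\e^{-2b(S_k-S_1)}$ is a martingale. Doob's inequality gives $\mathbb P(Y\ge v)\le\e^{-2bv}$, whence $\E(\e^{bY})\le2$. Further, $U_0(0)=D_0(0;-b)\ge1-r$. Consequently,
\[
\frac{U_0'(0)}{U_0(0)}=r\frac{U_0'(0)}{U_0(0)}+(1-r)\frac{U_0'(0)}{U_0(0)}\le r\kappa_1+U_0'(0)\le Ca_1^{-1/2}r .
\]
As $\frac12b^2=1+\cos\varphi$, this and \eqref{Uprime} prove \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $n=0$. The identity conjectured by Howls and proved in \cite[Theorem 4.1]{Nemes} states that $\sum_{m\ge0}T_mt^m=\exp\sum_{j\ge1}P_jt^j/j$ as formal series, where $P_j$ is the function $T_1$ with order $jN-j+1$ and singulant $j\sigma$. At $\varphi=\pi$, \eqref{rec} and Plemelj's formula give
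\[
P_j=\frac12+\frac1{2\pi\im}\,\mathrm{p.v.}\!\int\frac{\e^{j((\rho-1)v-a\psi(v))}}{\e^{-v}-1}\d v .
\]
If $\rho=1$, Laplace's method yields $P_j=\frac12+\frac\im3(2\pi ja)^{-1/2}+\O((ja)^{-3/2})$. Since $\sum_{0<l<j}(l(j-l))^{-3/2}\le Cj^{-3/2}$, the coefficient of $t^j$ in $\exp\sum_{l\ge1}(P_l-\frac12)t^l/l$ is $\frac\im3(2\pi a)^{-1/2}j^{-3/2}(1+\O(a^{-1/2}))$, uniformly for $j\ge1$. Multiplying by $(1-t)^{-1/2}=\sum_{m\ge0}\beta_mt^m$ proves (i).

If $\rho\ne1$, then $(\rho-1)v-a\psi(v)$ has a positive maximum $\log Q$, attained at a point $v\ne0$. So $P_j$ is asymptotic to a non-zero multiple of $Q^jj^{-1/2}$ as $j\to\infty$. The series $\sum P_jt^j/j$ therefore has radius of convergence $1/Q<1$ and is bounded on its disc of convergence. If $T_m$ were bounded, then $\sum T_mt^m$ would be analytic and zero-free in a larger disc. Its logarithm would be analytic there, a contradiction. This proves (ii).

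For (iii), let $a\to\infty$. By \eqref{bell}, $G_m(c)\to0$ at $\varphi=-\pi$ and $G_m(c)\to1$ at $\varphi=3\pi$. At $\varphi=\pi$ we have $T_k\to G_k(0)=\beta_k$. Hence \eqref{conn} shows that $|\Delta_m|\to\beta_{m-1}-\beta_m=\beta_{m-1}/(2m)$ at $\varphi=-\pi$. These limits are positive and distinct, and $\Delta_0=0$, so both assertions hold there. At $\varphi=3\pi$, \eqref{conn} gives
\[
\Delta_m=\sum_{k=1}^m\beta_k\e^{-2\pi\im kN}+o(1).
\]
Thus $|\Delta_m-\Delta_{m-1}|\to\beta_m$. As the $\beta_k$ are positive and strictly decreasing, the Enestr\"om--Kakeya theorem shows that $\sum_{k=1}^m\beta_kt^k$ has no zero on $|t|=1$. So $\Delta_m$ is also bounded away from zero.
\end{proof}

\section{The Stokes smoothings of the gamma function}\label{sec4}

Let $\mathcal R_0(z)=\Gamma^*(z)=\Gamma(z)/(\sqrt{2\pi}z^{z-1/2}\e^{-z})$. For positive integers $M_1<M_2<\ldots$ and $|\arg z|<\frac\pi2$, let
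\begin{multline}\label{gammarec}
\mathcal R_k(z)=\frac1{2\pi\im}\int_0^{[\pi/2]}\frac{\e^{2\pi\im t}(t/z)^{M_k-1}}{z-t}\mathcal R_{k-1}(t)\d t\\-\frac1{2\pi\im}\int_0^{[-\pi/2]}\frac{\e^{-2\pi\im t}(t/z)^{M_k-1}}{z-t}\mathcal R_{k-1}(t)\d t,
\end{multline}
and continue $\mathcal R_k$ analytically to $|\arg z|<\pi$. By the resurgence formula of W.~G.~C.~Boyd \cite{Boyd}, $\mathcal R_1$ is the remainder of the asymptotic series of $\Gamma^*$ after $M_1$ terms. In general, $\mathcal R_m$ is the remainder of the Level $m-1$ hyperasymptotic expansion \cite[\S3]{Nemes}. With the optimal indices $M_k=\lfloor2\pi k|z|\rfloor$, the modified Stokes multiplier of the $m$th exponential is
\[
\mathcal S^{(m)}=\e^{-2\pi\im mz}\mathcal R_m(z).
\]
Its transition was described in \cite{Boyd} for $m=1$ and in \cite{Nemes} for $m=2$.

\begin{theorem}\label{gamma}
Let $0<\delta<\frac\pi2$ and $\varphi=\arg z+\frac\pi2$, and let $G_m$ be the polynomial \eqref{bell} with $a=2\pi|z|$. Then, as $z\to\infty$,
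\[
\mathcal S^{(m)}=G_m(c(\varphi))\Big(1+\O\big(|z|^{-1/2}+\max(0,\tfrac\pi2-\arg z)\big)\Big),
\]
uniformly for $m\ge1$ and $0\le\arg z\le\pi-\delta$. In particular, $\mathcal S^{(m)}=\beta_m(1+\O(|z|^{-1/2}))$ on the Stokes line $\arg z=\frac\pi2$, uniformly in $m$.
\end{theorem}

\begin{proof}
Put $a_k=a$, $\rho_k=M_k-1-ka$, $R=2$ and $\Psi_k(u)=\e^{ka(1+u)}\mathcal R_k(\im|z|\e^u)$. Then $\mathcal S^{(k)}=\e^{X_k\psi(\im\theta)}\Psi_k(\im\theta)$. Since $\mathcal R_k(\bar t\,)=\overline{\mathcal R_k(t)}$, for $-\pi<\Im u<0$ the recurrence \eqref{gammarec} becomes \eqref{rec} with the additional term
\[
\frac{(-1)^{M_k-1}}{2\pi\im}\int\frac{\e^{\rho_k(v-u)}}{\e^{u-v}+1}\e^{-a\psi(v)}\overline{\Psi_{k-1}(v)}\d v .
\]
We follow the proof of Theorem \ref{main}, with $\mathcal S^{(k)}$ in place of $T_k(z)$ and with $-\frac\pi2\le\theta\le\frac\pi2-\delta$. Two changes are needed.

First, the additional term is analytic for $|\Im u|<\pi$, and we include it in $\omega_k$. For $|\Im u|\le\frac\pi2$ we have $|\e^{u-v}+1|\ge\max(1,|\e^{u-v}|)$, so its kernel, multiplied by $v'(\xi)$, satisfies the bounds of Lemma \ref{kernel}. This kernel acts on the Fourier transform of $\overline{f_k(-y)}$, and the bound for $f_k^\sharp$ in Step 2 is even in $y$.

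Second, $\Psi_0=1+\omega_0$, where $\omega_0(u)=\Gamma^*(\im|z|\e^u)-1$. We have $|\Gamma^*(t)-1|\le C/|t|$ throughout $|\arg t|\le\pi-\frac\delta2$. Cauchy's estimates and the inequality $\e^{-v(\xi)}\le\e^{1+\xi^2/2}$ then show that $B_0\le C/a$, where $\nu_0$ and $B_0$ are defined from $\omega_0$ as before. The sums in \eqref{renewal}, \eqref{Brec} and \eqref{exact} now include $j=0$.

The new term in \eqref{Brec} only changes $C_0$, so \eqref{apriori} holds for $k\ge1$. The new term in \eqref{exact} is $\O(B_0U_0(0))=\O(|G_m(c)|/a)$, so Step 4 proves the theorem for $\theta\ge0$. For $\theta\le0$, the new term in \eqref{renewal} contributes $\O(B_0L(s))$ to \eqref{intpart}, which therefore remains valid. Moreover, $\omega_m(\im\theta)=\O((|\theta|+a^{-1/2})L(s))$ by \eqref{apriori} and \eqref{lower}. Now \eqref{below} and Lemma \ref{nocancel} complete the proof.
\end{proof}

\section{Uniform asymptotic approximations for arbitrary singulants}\label{sec5}

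We now assume nothing about the singulants beyond the convention \eqref{sheets}, and we do not tie the orders to $|z|$. In this section, the variances of the walk are
\[
a_1=N_1-\tfrac12,\qquad a_k=N_k-1\quad(k\ge2).
\]
Let $\tau_k=a_k\e^{\pi\im}/\sigma_k\in\widehat{\mathbb C}$ be the saddle point of $\e^{\sigma_kt}t^{a_k}$, and put
\[
\Lambda_k(z)=\prod_{j=1}^k\e^{-a_j-\sigma_jz}(\tau_j/z)^{a_j},\qquad
\chi(\lambda;y)=\begin{cases}\lambda^{\im y}1_{\{y>0\}}&\text{if }\;0\le\arg\lambda\le\pi,\\(\lambda\e^{-2\pi\im})^{\im y}1_{\{y<0\}}&\text{if }\;\pi<\arg\lambda\le2\pi.\end{cases}
\]
When $a_j=|\sigma_jz|$, the $j$th factor of $\Lambda_k$ has modulus $\e^{-|\sigma_jz|-\Re(\sigma_jz)}$, the weight that occurs in \eqref{nemes}. The approximants are $W_0=1$ and
\[
W_k(z)=\E\Big(\chi(\tau_k/z;S_k)\prod_{j=1}^{k-1}\chi(\tau_j/\tau_{j+1};S_j)\Big),\qquad|\arg(\sigma_kz)|\le\pi .
\]
Thus $W_k$ is a Gaussian integral over an orthant. It equals $G_k(0)$ if $\tau_1=\ldots=\tau_k=z$.

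\begin{theorem}\label{general}
There are absolute constants $N_*$ and $C$ with the following property. Let $m\ge1$, let $\sigma_1,\ldots,\sigma_m$ be arbitrary singulants, and let $N_{\min}=\min_kN_k\ge N_*$ and $\varphi=\arg(\sigma_mz)$. If $|\varphi|\le\pi$, then
\begin{equation}\label{g1}
|T_m(z)-\Lambda_m(z)W_m(z)|\le\frac{C}{\sqrt{N_{\min}}}|\Lambda_m(z)| .
\end{equation}
If $\pi<\varphi<2\pi$, and $l$ is the number of indices $k$ with $\arg(\sigma_kz)\le\pi$, then
\begin{equation}\label{g2}
\Big|T_m(z)-\Lambda_l(z)W_l(z)+\sum_{k=l+1}^m\Lambda_k(z)W_k(z\e^{-2\pi\im})\Big|\le\frac{C}{\sqrt{N_{\min}}}\max_{\max(l,1)\le k\le m}|\Lambda_k(z)| .
\end{equation}
\end{theorem}

\begin{remark}
These are absolute estimates. If consecutive saddle points are far apart, then $W_m$ may be smaller than $N_{\min}^{-1/2}$, and \eqref{g1} is only an upper bound for $T_m$.
\end{remark}

That upper bound settles the question about mixed singulants. The following statement was proved for $m=2$ in \cite[Proposition 5.2]{Nemes}, and left open there for $m>2$.

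\begin{proposition}\label{mixed}
Fix $m\ge2$. Let $\sigma_m=\sigma$, let each $\sigma_k$ with $k<m$ be $\sigma_{k+1}$ or $\sigma_{k+1}\e^{-\pi\im}$, and suppose that the singulants are not all equal. Let $a=|\sigma z|$ and the orders be as in \eqref{equal}. Then, as $a\to\infty$,
\[
\frac{\e^{-m\sigma z}F_m(z)}{(2\pi\im)^mz^{mN-m-n}}=\begin{cases}\O\big(a^{-1/2}\e^{-ma(1+\cos\varphi)}\big)&\text{if }\;|\varphi|\le\pi,\\ \O\big(a^{-1/2}\e^{-a(1+\cos\varphi)}\big)&\text{if }\;\pi<|\varphi|\le2\pi-\delta,\end{cases}
\]
uniformly in $\varphi$ and for bounded $\rho$.
\end{proposition}

Two more lemmata are required. In them, and in the proof of Theorem \ref{general}, $C$ is absolute, $\|\cdot\|$ is the $L^1$ norm (or total variation), and $\epsilon=(\min_ka_k)^{-1/2}\le1$.

\begin{lemma}\label{gammakernel}
For $a\ge1$, define $\gamma_a$ by $\widehat\gamma_a(u)=\e^{-a\psi(u)}$. Then $\|\gamma_a-\phi_a\|\le Ca^{-1/2}$, and $\|(\gamma_a-\phi_a)*f\|\le Ca\|f'''\|$ for every Schwartz function $f$.
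\end{lemma}

\begin{proof}
Let $P(w,t)=w^2\int_0^1(1-s)\e^{tws}\d s$ for $0\le t\le1$, so that $P(w,a^{-1/2})=a\psi(w/\sqrt a)$ and $P(w,0)=\frac12w^2$. Each partial derivative of $P$ is bounded by a polynomial in $w$ times $1+P$, and $P\ge\psi(-|w|)\ge|w|-1$. Hence the functions $\partial_t\e^{-P(\cdot,t)}$ form a bounded set in the Schwartz space. Integrating over $0\le t\le a^{-1/2}$ and inverting the Fourier transform, we obtain
\[
\int(1+|y|/\sqrt a)^3|\gamma_a(y)-\phi_a(y)|\d y\le Ca^{-1/2}.
\]
This gives the first bound. The moments of $\gamma_a-\phi_a$ of orders $0$, $1$ and $2$ vanish, because its Fourier transform is $\O(u^3)$ at $0$. Taylor's formula now gives the second.
\end{proof}

\begin{lemma}\label{free}
Let $b_1,\ldots,b_m$ be real, and put $\mu_k(y)=\e^{\im b_ky}\gamma_{a_k}(y)$, $\widetilde\mu_k(y)=\e^{\im b_ky}\phi_{a_k}(y)$ and $\Phi_{j,k}=\widetilde\mu_{j+1}*\cdots*\widetilde\mu_k$, with $\Phi_{j,j}$ the unit mass at $0$. Then, for every $j$,
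\[
\sum_{k>j}\|(\mu_k-\widetilde\mu_k)*\Phi_{j,k-1}\|\le C\epsilon,\qquad\sum_{k>j}a_k\|(\e^{-\im b_ky}\Phi_{j,k})''\|_\infty\le C\epsilon .
\]
\end{lemma}

\begin{proof}
We may take $j=0$. Write $Q_k(u)=\sum_{l\le k}a_l(u-b_l)^2=V_k+X_k(u-\bar b_k)^2$. Then $\widehat\Phi_{0,k}=\e^{-Q_k/2}$ and $\Phi_{0,k}(y)=\e^{-V_k/2+\im\bar b_ky}\phi_{X_k}(y)$.

Consider the $k$th term of the first sum. If $a_k>X_{k-1}$, it is at most $Ca_k^{-1/2}\le Ca_kX_k^{-3/2}$. Otherwise, let $d=b_k-\bar b_{k-1}$, so that $V_k-V_{k-1}=a_kX_{k-1}d^2/X_k\ge\frac12a_kd^2$. By Lemma \ref{gammakernel}, the term is at most
\[
C\e^{-V_{k-1}/2}\min\big(a_k^{-1/2},\,a_k|d|^3+a_kX_{k-1}^{-3/2}\big)\le C\epsilon\big(\e^{-V_{k-1}/2}-\e^{-V_k/2}\big)+Ca_kX_k^{-3/2}.
\]
The first part telescopes, and $\sum_ka_kX_k^{-3/2}\le a_1^{-1/2}+\int_{a_1}^\infty X^{-3/2}\d X\le3\epsilon$.

The $k$th term of the second sum is at most $\frac1{2\pi}\int(Q_k-Q_{k-1})\e^{-Q_k/2}\d u$. Since $Q_k(u)$ increases with $k$, we have $\sum_k(Q_k-Q_{k-1})\e^{-Q_k/2}\le4\e^{-Q_1/4}$. The integral of this function is $Ca_1^{-1/2}$.
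\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $0\le\alpha\le2\pi$, let $h^\alpha(y)=\e^{-\alpha y}/(1+\e^{-2\pi y})$ and $\chi^\alpha(y)=\chi(\e^{\im\alpha};y)$. Both functions take values in $[0,1]$, and $|h^\alpha(y)-\chi^\alpha(y)|\le\e^{-\pi|y|}$. Denote by $h_k$ and $\chi_k$ these functions for $\alpha=\alpha_k$, where $\alpha_k=\arg(\tau_k/\tau_{k+1})$ if $k<m$, and $\alpha_m=0$. Take $b_k=\log|\tau_k/z|$ in Lemma \ref{free}. Let $f_0=\widetilde f_0$ be the unit mass at $0$, and define
\[
f_k=h_k\cdot(\mu_k*f_{k-1}),\qquad\widetilde f_k=\chi_k\cdot(\widetilde\mu_k*\widetilde f_{k-1}).
\]
If $|z'|=|z|$ and $\alpha=\arg(\tau_k/z')\in[0,2\pi]$, then
\begin{equation}\label{mellin}
J_k(z'):=\frac{T_k(z')}{\Lambda_k(z')}=\int h^\alpha\cdot(\mu_k*f_{k-1})\d y,\qquad W_k(z')=\int\chi^\alpha\cdot(\widetilde\mu_k*\widetilde f_{k-1})\d y .
\end{equation}
The second formula follows on regrouping the oscillatory factors in the definition of $W_k$. For the first, suppose that $\alpha$ and $\alpha_1,\ldots,\alpha_{k-1}$ lie in $(0,2\pi)$. Parametrise the $j$th contour by $t_j=|z|\e^{u_j+\im\arg\tau_j}$. Then $\e^{\sigma_jt_j}t_j^{a_j}=(\tau_j/\e)^{a_j}\widehat\mu_j(u_j)$. Euler's integral $\int\e^{-wy}(1+\e^{-2\pi y})^{-1}\d y=1/(2\sin(w/2))$, valid for $0<\Re w<2\pi$, gives
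\[
\frac1{2\pi\im}\frac{\mathrm dt_j}{t_{j+1}-t_j}=\Big(\frac{t_j}{t_{j+1}}\Big)^{1/2}\frac{\mathrm du_j}{2\pi}\int h_j(y_j)\e^{\im(u_j-u_{j+1})y_j}\d y_j .
\]
For $j=k$ we read here $t_{k+1}=z'$, $u_{k+1}=0$ and $h^\alpha$ for $h_k$. The square roots multiply to $(t_1/z')^{1/2}$, which accounts for the definition of $a_1$. Integration over $u_j$ produces $\mu_j(y_j-y_{j-1})$, with $y_0=0$, and \eqref{mellin} follows. The cases where a phase is $0$ or $2\pi$ follow by dominated convergence.

Now put $v_k=\widetilde\mu_k*f_{k-1}$ and
\[
\varepsilon_k=\|(\mu_k-\widetilde\mu_k)*f_{k-1}\|+\int\e^{-\pi|y|}|v_k(y)|\d y,\qquad\mathcal E=\sum_{k=1}^m\varepsilon_k<\infty .
\]
We shall prove that $\mathcal E\le C\epsilon$. We have $\|f_k-\chi_kv_k\|\le\varepsilon_k$ and $\|\chi_kv_k\|+\|(1-\chi_k)v_k\|=\|v_k\|\le\|f_{k-1}\|$. Hence $\|f_k\|+\|(1-\chi_k)v_k\|\le\|f_{k-1}\|+\varepsilon_k$. With $r_0=f_0$ and $r_k=f_k-v_k$, summation gives
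\begin{equation}\label{mass}
\sum_{k=1}^m\|(1-\chi_k)v_k\|\le1+\mathcal E,\qquad\sum_{k=0}^m\|r_k\|\le2+2\mathcal E .
\end{equation}
Moreover, $f_{k-1}=\sum_{j<k}\Phi_{j,k-1}*r_j$ and $v_k=\sum_{j<k}\Phi_{j,k}*r_j$. By Lemma \ref{free} and \eqref{mass},
\begin{equation}\label{bulk}
\sum_{k=1}^m\|(\mu_k-\widetilde\mu_k)*f_{k-1}\|+\sum_{k=1}^ma_k\|(\e^{-\im b_ky}v_k)''\|_\infty\le C\epsilon(1+\mathcal E).
\end{equation}
If $L\ge1$ and $I$ is $(0,L)$ or $(-L,0)$, then comparison of a function $w$ with its linear Taylor polynomial at $0$ shows that
\[
|w(y)|\le C(1+y^2)\Big(\frac1L\int_I|w(t)|\d t+L^2\|w''\|_\infty\Big),\qquad y\in\mathbb R .
\]
We apply this with $w=\e^{-\im b_ky}v_k$ and $L=\sqrt{a_k}$, taking $I$ in the half-line where $\chi_k$ vanishes. Thus
\[
\int\e^{-\pi|y|}|v_k(y)|\d y\le C\epsilon\|(1-\chi_k)v_k\|+Ca_k\|(\e^{-\im b_ky}v_k)''\|_\infty .
\]
Together with \eqref{mass} and \eqref{bulk}, this yields $\mathcal E\le C\epsilon(1+\mathcal E)$. So $\mathcal E\le C\epsilon$ once $N_*$ is large enough.

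Finally, let $d_k=\widetilde\mu_k*(f_{k-1}-\widetilde f_{k-1})$. As above,
\[
\|f_k-\widetilde f_k\|+\|(1-\chi_k)d_k\|\le\|f_{k-1}-\widetilde f_{k-1}\|+\varepsilon_k,
\]
whence $\|d_k\|\le\mathcal E$ and $\sum_k\|(1-\chi_k)d_k\|\le\mathcal E$. By \eqref{mellin},
\begin{equation}\label{final}
|J_k(z')-W_k(z')|\le\varepsilon_k+\|\chi^\alpha d_k\|\le2\mathcal E,
\end{equation}
which proves \eqref{g1}. If $\pi<\varphi<2\pi$, then \eqref{conn} gives
\[
T_m(z)=\Lambda_l(z)J_l(z)-\sum_{k=l+1}^m\Lambda_k(z)J_k(z\e^{-2\pi\im}),\qquad J_0=1,
\]
where the minus sign comes from $a_1=N_1-\frac12$. For $l<k<m$ and $z'=z\e^{-2\pi\im}$ we have $\alpha_k<\pi<\alpha$, and so $\chi^\alpha\le1-\chi_k$. The errors \eqref{final} for these $k$ therefore add up to at most $2\mathcal E$. The terms $k=l$ and $k=m$ contribute at most $2\mathcal E$ each, and \eqref{g2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mixed}]
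Since $a_j-a$ is bounded, \eqref{g1} shows that
\[
F_k(z')=\O\Big(|z|^{kN-k-n}\e^{-ka}\big(|W_k(z')|+a^{-1/2}\big)\Big)
\]
for $1\le k\le m$, $|z'|=|z|$ and $|\arg(\sigma_kz')|\le\pi$. Each $S_j$ has density $\O(a^{-1/2})$. Hence $W_k(z')=\O(a^{-1/2})$ as soon as one of the ratios in its definition has phase in $[\delta,2\pi-\delta]$. This holds whenever $\sigma_1,\ldots,\sigma_k$ are not all equal, which settles the case $|\varphi|\le\pi$.

Let $\pi<\varphi\le2\pi-\delta$, and let $l$ be the largest index with $\sigma_l\ne\sigma$. The connection formula expresses $F_m(z)$ through the functions $F_k(z\e^{-2\pi\im})$ with $k>l$, whose singulants are mixed, and $F_l(z)$, for which $\arg(\tau_l/z)=2\pi-\varphi$. If $-2\pi+\delta\le\varphi<-\pi$, one application expresses $F_m(z)$ through $F_m(z')$ and $F_{m-1}(z')$, where $z'=z\e^{2\pi\im}$. Here either $\sigma_{m-1}=\sigma$ and the singulants of $F_{m-1}$ are mixed, or $\arg(\tau_{m-1}/z')=-\varphi$. In every case the factors $g_j$ that occur have singulant $\sigma$. After normalisation, the term containing $F_k$ is therefore $\O(a^{-1/2}\e^{-ka(1+\cos\varphi)})$, and $k\ge1$.
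\end{proof}

\section{Conclusions}\label{sec6}

The accuracy of the Gaussian description of the higher-order Stokes phenomenon does not deteriorate as the level grows. For collinear singulants the relative error is of the same order as in Berry's law, however many singulants there are and whatever their ratios. What is needed is that the truncation indices stay near their optimal values; by Proposition \ref{sharp}(ii), this cannot be replaced by a condition on their differences. For the gamma function, the numbers \eqref{beta} that replace Dingle's $\frac12$ are thus all visible, with the same relative accuracy, at a single large value of $z$.

We have considered only real orders and leading-order approximations. For general singulants our level-independent bound is absolute rather than relative. It would be interesting to determine which non-collinear configurations admit a relative approximation uniformly in the level.

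\end{document}
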